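\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\mcM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
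\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Functions on nilpotent orbit covers in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graded $G$-module structure of the ring of functions on the universal cover of any nilpotent orbit of any semisimple group $G$, extending a theorem of Graham, Larson and San Miguel Malaney for $SL_n$. The main step is to prove that the normalization of the Jacobson--Morozov resolution in the cover always has rational singularities. We deduce that Sommers's conjecture on these rings holds for all even orbits, and that for every orbit it holds for a canonical choice of minimal lift. It fails for another choice of minimal lift in $SL_{15}$. We also prove the vanishing conjecture of Graham, Larson and San Miguel Malaney, in a form valid for all parabolic subgroups in all types.
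\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group, let $\co=G\cdot e\subset\fg$ be a nilpotent orbit, and let $\wt\co=G/G^e_0$. If $G$ is simply connected, this is the universal cover of $\co$. Under the component group $A=G^e/G^e_0$, the ring of functions on $\mcM=\Spec R(\wt\co)$ decomposes as
\[
R(\mcM)=\bigoplus_\pi \pi^*\otimes R(\mcM)_\pi,\qquad R(\mcM)_\pi=\Ind_{G^e}^G(\pi),
\]
where $\pi$ runs over the irreducible representations of $A$. We are concerned with the structure of $R(\mcM)_\pi$ as a graded $G$-module.

For trivial $\pi$, this was found by Kostant \cite{Kos} for the principal orbit and by McGovern \cite{McG} for all orbits. Graham \cite{Gra92} treated all $\pi$ for the principal orbit. Sommers \cite{Som} proved that every $\pi$ lifts to a representation of a Jacobson--Morozov parabolic, and conjectured that McGovern's formula remains true when twisted by a lift of minimal length. He announced a variant of this statement in type $A$, and for one-dimensional $\pi$ when $\co$ is even. Ungraded formulas for families of covers in classical types have been obtained from unipotent representations (see \cite{Bar}, \cite{LMBM}).

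The closest earlier work is that of Graham, Larson and San Miguel Malaney \cite{GLS}, who solved the problem for $G=SL_n$. They normalize a particular resolution $T^*(G/Q)\to\overline\co$ in the function field of $\wt\co$, prove that the result has rational singularities, and deduce the required cohomology vanishing. The weights that arise are not dominant, so the vanishing theorems of \cite{Bro94} and \cite{Grant} do not apply to them. The proof in \cite{GLS} uses two special features of type $A$: every orbit closure has a symplectic resolution, and $A$ is cyclic.

In this paper we solve the problem for every $G$, every $\co$ and every $\pi$. Let $\fg=\bigoplus\fg_i$ be the grading given by an $\mathfrak{sl}_2$-triple containing $e$, with neutral element $h$. Let $P=LU$ be the Jacobson--Morozov parabolic and let $\fn=\fg_{\ge2}$. We prove that the normalization $\wt\mcM$ of $G\times^P\fn$ in the function field of $\wt\co$ has rational singularities. The construction of such a space for general orbits goes back to \cite{Gra22}, and the idea of applying it to the present problem is suggested in \cite{GLS}. From $\wt\mcM$ we obtain a canonical lift $V_\pi$ of each $\pi$ to $L$. If $\lambda_\pi$ is its highest weight, then
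\begin{equation}\label{e:main}
R^d(\mcM)_\pi\cong H^0\bigl(G/P,\,R^{d+\lambda_\pi(h)/2}(\fn)\otimes V_\pi\bigr),
\end{equation}
and the higher cohomology vanishes (Theorem \ref{t:main}). This gives a closed formula for all graded multiplicities. Forgetting the grading,
\begin{equation}\label{e:main2}
R(\mcM)_\pi=\sum_i(-1)^i\Ind_L^G\bigl(V_\pi\otimes\textstyle\bigwedge^i\fg_1^*\bigr).
\end{equation}
For an even orbit, the right side is the single term $\Ind_L^G(V_\pi)$.

We then ask which other lifts can replace $V_\pi$. The lift $V_\pi$ is always minimal in the sense of Sommers. For an even orbit, \eqref{e:main} and the vanishing hold for a given lift if and only if it is minimal, so \cite[Conjecture 4.2]{Som} is true for all even orbits (Theorem \ref{t:sommers}). For other orbits the choice among minimal lifts matters: read as a statement about every minimal lift, the conjecture is false for the orbit $(12,3)$ of $SL_{15}$ (Proposition \ref{p:counter}). For line bundles on an arbitrary $T^*(G/Q)$, we again show that the lifts that work are exactly the minimal ones (Theorem \ref{t:parabolic}). For $SL_n$ this proves \cite[Conjecture 8.1]{GLS}.

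Our proof of rational singularities is uniform for the $\pi$ that occur in the Springer correspondence. The remaining $\pi$ are handled with the classification of nilpotent orbits. In classical types it is simplest to treat all $\pi$ directly.

The paper is organized as follows. Section \ref{s:norm} constructs a cover of $\fg_2$ and gives criteria for it to have rational singularities. Sections \ref{s:springer}, \ref{s:classical} and \ref{s:exceptional} prove that it does. Section \ref{s:Gmod} deduces \eqref{e:main} and \eqref{e:main2}. Section \ref{s:lifting} compares different lifts, and Section \ref{s:conj} applies the comparison to the two conjectures.

\subsection{Conventions and notation}
We work over $\C$. The ring of regular functions on $X$ is $R(X)$, and $\Ind$ is algebraic induction. For a $P$-module $V$, $H^i(G/P,V)$ is the cohomology of the bundle $G\times^PV$. Modules for a Levi factor are inflated to the parabolic subgroup. We identify a cocharacter with its differential.

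We take $[h,e]=2e$ and $\operatorname{Lie}P=\fg_{\ge0}$. We fix a Borel subgroup $B\subset P$, whose roots are negative, and a maximal torus in $B\cap L$. Put $E=\fg_2$. The group $L$ has finitely many orbits on $E$, the orbit $E^\circ=Le$ is open in $E$, and $Pe$ is open in $\fn$. Also $G^e=L^eU^e$ with $L^e$ reductive, so $A=L^e/L^e_0$ (see \cite{CM}, \cite{Car}). A \emph{lift} of a representation $\pi$ of $A$ is an $L$-module whose restriction to $L^e$ is $\pi$.

The variety $\mcM$ is the normalization of $\overline\co$ in the function field of $\wt\co$, and it has rational singularities \cite[Corollary 6.3]{Bro98}. An element $\phi\in\Ind_{G^e}^G(\pi)$ has degree $d\in\frac12\Z$ if $\phi(g\,h(t))=t^{2d}\phi(g)$. Thus linear functions on $\fg$ have degree $1$, as in \cite{GLS}.

For a cocharacter $s$ acting on a space $W$, let $\|s\|_W$ be the sum of the absolute values of its eigenvalues. For a nonzero polynomial $F$, let $\lct(F)$ be its log canonical threshold at the origin. If $F$ is homogeneous, $|F|^{-2c}$ is locally integrable exactly when $c<\lct(F)$. We use two standard facts \cite[\S9.5]{Laz}: the threshold cannot increase when $F$ is pulled back along a polynomial map preserving the origin, or when $F$ is replaced by its lowest part for a weighting of the variables.

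\section{Relative normalizations of $\fg_2$}\label{s:norm}

Let $\wt E$ be the normalization of $E$ in the function field of $L/L^e_0$. It carries commuting actions of $L$ and $A$, with $\wt E/A=E$. The next theorem is proved in this section and the three that follow.

\begin{theorem}\label{t:rat}
For every $G$ and $e$, the variety $\wt E$ has rational singularities.
\end{theorem}

Since $E^\circ$ is affine, $D=E\smallsetminus E^\circ$ is a hypersurface. Let $f_1,\dots,f_r$ be the equations of its components, and put $\delta=f_1\cdots f_r$. We have $f_i(lx)=e^{\chi_i}(l)f_i(x)$ for linearly independent characters $\chi_i$ of $L$. For a representation $\pi$ of $A$, put $N_\pi=(R(\wt E)\otimes\pi)^A$. This is a reflexive $R(E)$-module.

\begin{lemma}\label{l:char}
Let $\pi$ be a character of $A$ with $\pi^m=1$. There are unique numbers $0\le\gamma_i<1$ such that $\theta=\sum\gamma_i\chi_i$ is a character of $L$ lifting $\pi^*$. They lie in $\frac1m\Z$, and $N_\pi\cong R(E)\otimes\C_{-\theta}$.
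\end{lemma}

\begin{proof}
The module $N_\pi$ is reflexive of rank one, hence free. Its generator $\phi$ is unique up to a scalar, so it is $L$-semi-invariant. As a function on $L$, it is therefore a multiple of a character $e^\theta$ lifting $\pi^*$. The polynomial $\phi^m$ has no zero on $E^\circ$, so it is a multiple of some $\prod f_i^{m\gamma_i}$. We have $\gamma_i<1$, since otherwise $\phi/f_i\in N_\pi$. Two lifts of $\pi^*$ differ by the character of a unit on $E^\circ$, that is, by an integral combination of the $\chi_i$. This gives uniqueness.
\end{proof}

Fix an $A$-equivariant resolution $\widehat E\to\wt E$ that is an isomorphism over $E^\circ$. We call $\pi$ \emph{acyclic} if $(H^i(\widehat E,\co_{\widehat E})\otimes\pi)^A=0$ for all $i>0$. Theorem \ref{t:rat} says that every $\pi$ is acyclic.

Let $V$ be an $L$-module on which $L^e_0$ acts trivially, and fix an $A$-invariant Hermitian norm on $V$. For $v\in V$ and $x=le\in E^\circ$, put $|v|_x=|l^{-1}v|$. Define $|\xi|_x$ for $\xi\in V^*$ in the same way.

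\begin{lemma}\label{l:L2}
Suppose that for all $v\in V$ and $\xi\in V^*$, the function $|v|_x^2$ is locally integrable on $E$ and the function $|\xi|_x$ is locally bounded on $E$. Then $V^*|_A$ is acyclic. In particular, a character $\pi$ is acyclic if $\prod|f_i|^{-2\gamma_i}$ is locally integrable.
\end{lemma}

\begin{proof}
A top degree form on $L/L^e_0$ extends to $\widehat E$ exactly when it is square integrable over compact subsets of $E$. So $\Omega=(H^0(\widehat E,\omega_{\widehat E})\otimes V)^A$ is the module of regular maps $\sigma:E^\circ\to V$ for which $|\sigma(x)|_x^2$ is locally integrable on $E$. The first hypothesis gives $R(E)\otimes V\subset\Omega$. Conversely, if $\sigma\in\Omega$, the second hypothesis shows that each $\langle\xi,\sigma\rangle$ is locally square integrable, hence a polynomial. Thus $\Omega$ is free. By Grauert--Riemenschneider vanishing and duality for $\widehat E\to E$,
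\[
(H^i(\widehat E,\co_{\widehat E})\otimes V^*)^A\cong\Ext^i_{R(E)}(\Omega,R(E)),
\]
which is zero for $i>0$. For the last statement take $V=\C_\theta$, where $|v|_x$ is proportional to $\prod|f_i(x)|^{-\gamma_i}$.
\end{proof}

We can test these conditions on transverse slices. Given $x\in D$, choose an $\mathfrak{sl}_2$-triple $(x,h',x')$ with $h'\in\fg_0$ and $x'\in\fg_{-2}$, taking the zero triple if $x=0$. Then $s=h-h'$ is a cocharacter of $L$ centralizing this triple. We call it a \emph{boundary cocharacter}. Let $S=x+E^{x'}$, where the superscript denotes a centralizer.

We have $E=[\fl,x]\oplus E^{x'}$, with $E^{x'}\neq0$. The eigenvalues of $s$ are at least $2$ on $E^{x'}$ and at most $0$ on $\fl^x$. So $s\ne 0$, it contracts $S$ to $x$, and $L\times S\to E$ is a submersion. Each $f_i|_S$ is a nonzero polynomial of weight $\chi_i(s)$, so $\chi_i(s)\ge0$.

Write $y^+=\max(y,0)$. For any cocharacter $s$ of the maximal torus, put
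\begin{equation}\label{e:kappa}
\psi(s)=\|s\|_E-\|s\|_\fl,\qquad
\kappa(s)=\sum_\beta\beta(s)^+-\sum_\alpha\alpha(s)^+=\tfrac12\tr(s|E)+\tfrac12\psi(s),
\end{equation}
where $\beta$ and $\alpha$ run over the weights of $E$ and $\fl$. These functions extend to all cocharacters of $L$ by conjugation. For a boundary cocharacter, the exact sequence $0\to\fl^x\to\fl\to E\to E^{x'}\to0$ shows that $\kappa(s)=\tr(s|E^{x'})$.

\begin{lemma}\label{l:slice}
\textup{(a)} If every boundary cocharacter $s$ has all its eigenvalues on $V$ in $[0,\kappa(s))$, then $V$ satisfies the hypotheses of Lemma \ref{l:L2}.

\textup{(b)} If $\gamma_i\ge0$ are real numbers with $\sum\gamma_i\chi_i(s)<\kappa(s)$ for every boundary cocharacter $s$, then $\prod|f_i|^{-2\gamma_i}$ is locally integrable.
\end{lemma}

\begin{proof}
(a) The set $\Sigma\subset D$ of points near which the hypotheses fail is closed and $L$-stable. Suppose it is nonempty, and take $x\in\Sigma$ with $\dim Lx$ maximal. Then $x$ is isolated in $S\cap\Sigma$, so $S\cap\Sigma=\{x\}$ by contraction. Since $L\times S\to E$ is a submersion and $|v|_{ly}=|l^{-1}v|_y$, the hypotheses hold near a point of $S$ exactly when they hold for the restrictions to $S$.

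A punctured neighborhood of $x$ in $S$ is covered by the sets $s(2^{-k})K$, $k\ge0$, for a compact set $K\subset S\smallsetminus\{x\}$. If $v$ has eigenvalue $\nu$, then $|v|_{s(t)y}=|t|^{-\nu}|v|_y$, while $s(t)$ multiplies volume on $S$ by $|t|^{2\kappa(s)}$. The integrals of $|v|^2$ over these sets thus form a geometric series of ratio $4^{\nu-\kappa(s)}<1$. If $\xi\in V^*$ has eigenvalue $-\nu$, then $|\xi|_{s(t)y}=|t|^\nu|\xi|_y$ stays bounded. Hence $x\notin\Sigma$, a contradiction.

(b) The same argument applies, with $\nu=\sum\gamma_i\chi_i(s)$.
\end{proof}

The condition in (a) has the form of the grade restriction rule of \cite{HL}, and differences like $\psi$ appear in the integrability criteria of \cite{BK}. We use no results from these papers.

\begin{corollary}\label{c:psi}
If $\dim L=\dim E$ and $\psi(s)>0$ for all $s\ne0$, then $\lct(\delta)>\frac12$.
\end{corollary}

\begin{proof}
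The polynomial $\det(\ad x:\fl\to E)$ has character $\tr(\cdot|E)$ and vanishes exactly on $D$. So $\frac12\sum\chi_i(s)\le\frac12\tr(s|E)<\kappa(s)$ for each boundary cocharacter, and Lemma \ref{l:slice}(b) applies.
\end{proof}

\begin{lemma}\label{l:reduce}
It suffices to prove Theorem \ref{t:rat} when $G$ is simple and simply connected and $e$ is even.
\end{lemma}

\begin{proof}
Let $G_{\rm ev}$ be the identity component of the centralizer of $h(-1)$. Replacing $G$ by $G_{\rm ev}$ does not change $L$, $E$ or $\wt E$, and it makes $e$ even. Now $\wt E$ is a quotient, by a finite group, of the product of the corresponding varieties for the simply connected simple factors. Products and finite quotients preserve rational singularities.
\end{proof}

\section{Rational singularities and the Springer correspondence}\label{s:springer}

A vector bundle $\mathcal T$ is a \emph{tilting generator} if it generates the derived category of quasi-coherent sheaves and $\Ext^i(\mathcal T,\mathcal T)=0$ for $i>0$. The following is a twisted form of a Hochschild homology argument of Buchweitz and Hille \cite{BH}. Propp \cite{Pro} uses a related argument to bound the coherent Springer sheaf.

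\begin{lemma}\label{l:tilt}
Let $Y$ be a smooth quasi-projective variety with a $\C^*$-action and an equivariant tilting generator $\mathcal T$. If $Z=Y^{\C^*}$, then $H^i(Z,\co_Z)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $\Lambda=\End(\mathcal T)$. The natural map $\mathcal T\otimes^L_\Lambda R\Hom(\mathcal T,\mathcal F)\to\mathcal F$ is an isomorphism for every quasi-coherent $\mathcal F$. Applying this to the structure sheaves of affine open sets shows that the bar complex, with terms $(\mathcal T\boxtimes\mathcal T^*)\otimes_\C\Lambda^{\otimes k}$ in degrees $-k\le0$, resolves the diagonal $\co_{\Delta_Y}$.

Let $g$ be the action of $2\in\C^*$, and put $K_Y=L(1,g)^*\co_{\Delta_Y}$. Since $g^*\mathcal T\cong\mathcal T$, the object $K_Y$ is represented by a complex in nonpositive degrees whose terms are direct sums of copies of $\mathcal T\otimes\mathcal T^*$. These have no higher cohomology, so $H^i(Y,K_Y)=0$ for $i>0$.

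Define $K_Z$ in the same way for the smooth variety $Z$, on which $g$ is the identity. The inclusion $\iota:Z\to Y$ gives a map $K_Y\to\iota_*K_Z$ of complexes supported on $Z$. Formally near a point of $Z$, we have $Y=Z\times N$, where $g$ acts linearly on $N$ without eigenvalue $1$. The graph of $g|_N$ meets the diagonal transversally in one point, so the map is a quasi-isomorphism. Finally, pulling back $\co_{Z\times Z}\to\co_{\Delta_Z}$ gives a section of the augmentation $K_Z\to\co_Z$. Hence $\iota_*\co_Z$ is a direct summand of $K_Y$.
\end{proof}

Let $\mathcal B_e$ be the variety of Borel subalgebras containing $e$. A representation $\pi$ \emph{occurs in the Springer correspondence} if it is a constituent of the permutation representation of $A$ on the irreducible components of $\mathcal B_e$.

\begin{proposition}\label{p:springer}
Every $\pi$ occurring in the Springer correspondence is acyclic.
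\end{proposition}

\begin{proof}
Let $\C^*$ act on $Y=T^*(G/B)$ by $t\cdot(x,\mathfrak b)=(t^{-2}h(t)x,\,h(t)\mathfrak b)$. The variety $Y$ has a $G\times\C^*$-equivariant tilting generator \cite[Theorem 1.5.1]{BM}, so Lemma \ref{l:tilt} applies. The fixed locus $Z$ is projective over $E$, and its fiber over $e$ is the fixed locus $\mathcal B_e^h$.

By \cite[\S3]{DLP}, the intersection of $\mathcal B_e$ with each $P$-orbit is smooth, and is a vector bundle over its $h$-fixed locus. So the irreducible components of $\mathcal B_e$ form an $A$-subset of $\pi_0(\mathcal B_e^h)$. Hence $\pi$ has a nonzero vector fixed by the stabilizer $A_C$ of some connected component $C$ of $\mathcal B_e^h$.

Let $Z_C$ be the connected component of $Z$ containing $C$. The variety $X=\Spec R(Z_C)$ is normal and finite over $E$, and over $E^\circ$ it is $(L/L^e_0)/A_C$. Thus $X=\wt E/A_C$. By Lemma \ref{l:tilt}, the derived direct image of $\co_{Z_C}$ is $\co_X$. A variety has rational singularities if its structure sheaf splits off the derived direct image of that of a smooth variety \cite[Theorem 1]{Kov}, so $X$ has rational singularities.

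The map $\widehat E/A_C\to X$ is proper and birational, and its source has quotient singularities. Therefore $H^i(\widehat E,\co_{\widehat E})^{A_C}=0$ for $i>0$. As $\pi^*$ has a nonzero $A_C$-fixed vector, $\pi$ is acyclic.
\end{proof}

\section{Rational singularities in classical types}\label{s:classical}

In this section $G$ is simply connected of classical type and $e\neq0$ is even. Let $W=\bigoplus W_j$ be the natural module, graded by $h$, and let $n_j=\dim W_j$. All parts of the partition of $e$ have the same parity, and so do all $j$ with $W_j\ne0$. Put
\[
J=\{j>0:W_j\ne0\},\qquad J'=\{j\in J: j=1\text{ or }n_j<n_{j-2}\},\qquad J''=J\smallsetminus J'.
\]
For $x\in E$, let $x_j:W_j\to W_{j+2}$ and $x^{(j)}:W_{-j}\to W_j$ be the restrictions of $x$ and $x^j$. If all $x^{(j)}$ are bijective, then $x$ and $h$ belong to an $\mathfrak{sl}_2$-triple in $\mathfrak{gl}(W)$. In that case $[\fl,x]=E$, so $x\in E^\circ$. For $j\in J''$ we have $x^{(j)}=x_{j-2}\,x^{(j-2)}x_{-j}$, a product of square matrices.

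\begin{lemma}\label{l:typeA}
If $\fg=\mathfrak{sl}(W)$, or if $\fg=\mathfrak{so}(W)$ and all parts are even, then $\lct(\delta)=1$.
\end{lemma}

\begin{proof}
For $\mathfrak{sl}(W)$, the polynomial $\delta$ divides
\[
F=\prod_{j\in J'}\det x^{(j)}\prod_{j\in J''}\det x_{-j}\,\det x_{j-2}.
\]
Give the $(a,b)$ entry of each $x_i$ the weight $a+b$. By the Cauchy--Binet formula, the lowest part of $\det x^{(j)}$ is the product of the leading principal minors of size $n_j$ of its factors. So the lowest part of $F$ is a product of leading principal minors. Those taken from $x_{-j}$, or from $x_{j-2}$, have sizes $n_j$ and $n_k$ for $k\in J'$, $k>j$. These sizes are distinct. Now use the weight $ab$. Each minor degenerates to its antidiagonal term, and the product is a squarefree monomial. Hence $\lct(F)=1$.

In the orthogonal case the $x^{(j)}$ are skew forms, and $\delta$ divides $\prod_{J'}\operatorname{Pf}x^{(j)}\prod_{J''}\det x_{-j}$. We may write $W=W'\oplus W'^*$ with $e,h\in\mathfrak{gl}(W')$. On $\mathfrak{gl}(W')_2$, this product restricts up to sign to the polynomial $F$ for $W'$.
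\end{proof}

We say that we are in the \emph{symmetric case} if $\fg$ is symplectic and all parts are even, or if $\fg$ is orthogonal and all parts are odd. Then
\[
E\cong S^2W_1\oplus\bigoplus_{j\ge2}\Hom(W_{j-2},W_j),
\]
and $\delta$ divides $F=\prod_{J'}\det x^{(j)}\prod_{J''}\det x_{-j}$. Put $d_j=\tr(\cdot|W_j)$, so that $d_0=0$. The $j$-th factor of $F$ has character $\eta_j$, where $\eta_j=2d_j$ for $j\in J'$ and $\eta_j=d_j-d_{j-2}$ for $j\in J''$.

If the parts are distinct, then $|n_j-n_{j+2}|\le1$ for all $j$, and
\begin{equation}\label{e:sum-eta}
\sum_{j\in J}\eta_j=\tr(\cdot|E).
\end{equation}
Indeed, on both sides the coefficient of $d_j$ is $n_{j-2}-n_{j+2}$ for $j\ge2$, and that of $d_1$ is $1+n_1-n_3$.

\begin{lemma}\label{l:psi-classical}
In the symmetric case with distinct parts, $\psi(s)>\frac12\|s\|_{W_0\oplus W_1}$ for all $s\ne0$.
\end{lemma}

\begin{proof}
Comparing $\fg=S^2W$ or $\bigwedge^2W$ with $W\otimes W$ gives $\psi(s)=\frac12\psi'(s)+\|s\|_{W_0\oplus W_1}$, where
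\[
\psi'(s)=\sum_{j\in\Z}\bigl(\|s\|_{\Hom(W_j,W_{j+2})}-\|s\|_{\End W_j}\bigr).
\]
Let $k_j(u)$ be the number of eigenvalues of $s$ on $W_j$ that exceed $u$, and put $k_j'=n_j-k_j$. Since $|a-b|$ is the measure of the set of $u$ separating $a$ from $b$,
\[
\psi'(s)=\int\sum_j\bigl(k_jk'_{j+2}+k'_jk_{j+2}-2k_jk'_j\bigr)du
=-\int\sum_j(k_j-k_{j+2})(k'_j-k'_{j+2})\,du.
\]
In each product on the right, the two factors are integers whose sum is $0$ or $\pm1$. So each product is at most $0$, and $\psi'(s)\ge0$. This proves the lemma unless $s$ vanishes on $W_0\oplus W_1$.

In that case, take the least $j\ge2$ with $s|_{W_j}\ne0$. Replacing $s$ by $-s$ if necessary, we have $k_{j-2}=0<k_j$ for small $u>0$. Then $k'_{j-2}=n_{j-2}>k'_j$, so $\psi'(s)>0$.
\end{proof}

\begin{lemma}\label{l:symmetric}
In the symmetric case, $\lct(\delta)\ge\lct(F)>\frac12$.
\end{lemma}

\begin{proof}
For distinct parts, this follows from \eqref{e:kappa}, \eqref{e:sum-eta} and Lemmas \ref{l:slice}(b) and \ref{l:psi-classical}.

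In general, a point of $E$ is a chain of maps $W_{-j}\to W_{2-j}$ that ends either at the orthogonal space $W_0$, or at $W_{-1}$ together with a symmetric form on it. Insert new spaces into the non-square arrows, and prolong the chain at its start, so that the dimensions begin at $1$ and increase in steps of at most $1$. The new chains form the space $E'$ attached to a partition with distinct parts. Composition of arrows gives a map $E'\to E$, and the pullback of $F$ divides the polynomial $F'$ for $E'$. Hence $\lct(F)\ge\lct(F')>\frac12$.
\end{proof}

For a spin group, call $\pi$ \emph{genuine} if it is nontrivial on the kernel of $G\to SO(W)$.

\begin{lemma}\label{l:spin}
If $G=\operatorname{Spin}(W)$ and the parts are odd and distinct, then every genuine $\pi$ is acyclic.
\end{lemma}

\begin{proof}
Let $m=n_0$, the number of parts. Let $\sigma$ be the spin module of $\mathfrak{so}(W_0)$, taking the sum of the two half-spin modules if $m$ is even. By descending induction on $j$, choose
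\[
b_j\in\{\tfrac14,\tfrac12\}\quad(j\in J'),\qquad b_j\in\{0,\tfrac12\}\quad(j\in J''),
\]
so that each $d_j$, $j\in J$, has coefficient in $\frac12+\Z$ in $\theta=\sum b_j\eta_j$. All coordinates of the weights of $V=\sigma\otimes\C_\theta$ lie in $\frac12+\Z$, so $V$ is a genuine $L$-module.

The group $A=L^e$ is finite. Its image in $SO(W)$ acts by signs on the Jordan blocks, and hence faithfully on $W_0$. The character of $\sigma$ vanishes over every nontrivial diagonal involution. So the character of $V|_A$ is supported on the kernel of $G\to SO(W)$, and $V^*|_A$ contains every genuine $\pi$. It remains to check the condition of Lemma \ref{l:slice}(a).

Let $s$ be a boundary cocharacter, so that all $\eta_j(s)\ge0$. The eigenvalues of $s$ on $\sigma$ have absolute value at most $\frac14\|s\|_{W_0}$. By \eqref{e:sum-eta} and Lemma \ref{l:psi-classical}, its eigenvalues on $V$ are at most
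\[
\tfrac14\|s\|_{W_0}+\tfrac12\tr(s|E)<\kappa(s).
\]

For the lower bound, choose $y\in S\cap E^\circ$. The subspaces $y^{j/2}(W_{-j})$, $j\in J'$, are nondegenerate and form a complete flag in $W_0$. Let $w_k$ be the lowest eigenvalue of $s$ occurring in the Pl\"ucker vector of the $k$-dimensional member, with $w_0=w_m=0$. This vector is not isotropic, so $w_k\le0$. Since $s(t)y$ has a limit as $t\to0$, the map $y$ does not lower eigenvalues. Thus $w_{n_j}\ge-d_j(s)$ for $j\in J'$.

The number $w_k$ is the trace of $s$ on the $k$-dimensional member of the limit flag. So the differences $w_k-w_{k-1}$ are the eigenvalues of $s$ on $W_0$, and
\[
\tfrac12\|s\|_{W_0}=\sum_k(w_{k-1}-w_k)^+\le-\sum_kw_k\le\sum_{j\in J'}d_j(s).
\]
Hence $\theta(s)\ge\frac12\sum_{J'}d_j(s)\ge\frac14\|s\|_{W_0}$, and the eigenvalues of $s$ on $V$ are nonnegative.
\end{proof}

\begin{corollary}\label{c:classical}
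Theorem \ref{t:rat} holds for even $e$ in classical types.
\end{corollary}

\begin{proof}
We use the description of $A$ in \cite[\S6.1]{CM}. In the cases of Lemma \ref{l:typeA}, $A$ is abelian, and Lemma \ref{l:L2} applies. In the symplectic case with odd parts, $A$ is trivial. In the symmetric case, each irreducible $\pi$ is either a character with $\pi^2=1$, or is genuine. The former have $\gamma_i\le\frac12$ and are covered by Lemma \ref{l:symmetric}. The latter exist only when no odd part is repeated, and are covered by Lemma \ref{l:spin}.
\end{proof}

\section{Rational singularities in exceptional types}\label{s:exceptional}

Now let $G$ be simply connected of exceptional type, with $e$ even. We use the standard tables (\cite[Chapter 13]{Car}, \cite[\S8.4]{CM}; see also \cite{Lus}, \cite{Som}). Every irreducible $\pi$ that is trivial on the center of $G$ occurs in the Springer correspondence, except for the sign characters for $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$.

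The center has nontrivial image in $A$ exactly when the Bala--Carter Levi subgroup of $e$ has disconnected center. The even orbits with this property are listed below, each with its set of nodes of weight $2$ in Bourbaki's numbering.
\begin{center}
\begin{tabular}{lllll}
$E_6$: & $2A_2$: 16 & $E_6(a_3)$: 146 & $E_6(a_1)$: 12356 & $E_6$: all\\[3pt]
$E_7$: & $(3A_1)''$: 7 & $A_2{+}3A_1$: 2 & $A_3{+}A_2{+}A_1$: 5 & $(A_3{+}A_1)''$: 17\\
 & $D_5(a_1){+}A_1$: 15 & $A_5''$: 167 & $E_7(a_5)$: 47 & $E_7(a_4)$: 147\\
 & $E_7(a_3)$: 1467 & $E_7(a_2)$: 12357 & $E_7(a_1)$: 123567 & $E_7$: all
\end{tabular}
\end{center}
For these orbits $A$ is abelian in type $E_6$. In type $E_7$ it is an elementary abelian $2$-group, except that $A=S_3\times\Z_2$ for $E_7(a_5)$.

The module $E$ has one irreducible summand for each node of weight $2$, and $r$ is at most the number of these nodes. So if we exhibit that many relative invariants with independent characters, their product is divisible by $\delta$.

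\begin{lemma}\label{l:five}
For $G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$, $E_7(a_5)$ and $E_7(a_4)$, we have $\lct(\delta)>\frac12$.
\end{lemma}

\begin{proof}
We apply Corollary \ref{c:psi}. In each case $[L,L]$ is a product of special linear groups. Write $\C^k_a$ for the standard module of a factor on which $s$ has eigenvalues $a_1\ge\dots\ge a_k$, up to a common shift, and put $a_{ij}=a_i-a_j$. This factor contributes $2\sum_{i<j}a_{ij}$ to $\|s\|_\fl$.

Give each weight $\beta$ of $E$ the sign $\varepsilon_\beta\in\{0,\pm1\}$ of its value on $\rho_L^\vee$, the element with $a_i=\frac{k+1}2-i$ in every factor. Then $\|s\|_E\ge\sum\varepsilon_\beta\beta(s)$, which gives the following bounds.
\begin{center}\small
\begin{tabular}{llll}
orbit & $E$ & $\sum\varepsilon_\beta\beta(s)$ & $\psi(s)\ge$\\ \hline
$G_2(a_1)$ & $S^3\C^2_a$ & $4a_{12}$ & $2a_{12}$\\
$F_4(a_3)$ & $S^2\C^3_a\otimes\C^2_b$ & $6a_{13}+2b_{12}$ & $2a_{13}$\\
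$E_8(a_7)$ & $\bigwedge^2\C^5_a\otimes\C^4_b$ & $10a_{15}+4a_{24}+6b_{14}+2b_{23}$ & $2a_{15}$\\
$E_7(a_5)$ & $(\C^2_a\otimes\C^3_b\otimes\C^3_c)\oplus\C^{3*}_c$ & $3a_{12}+4b_{13}+5c_{13}$ & $a_{12}+c_{13}$\\
$E_7(a_4)$ & $(\C^2_a\otimes\C^2_b\otimes\C^3_c)\oplus\C^2_a\oplus\C^{3*}_c$ & $3a_{12}+2b_{12}+4c_{13}$ & $a_{12}+|a_{12}-b_{12}|$
\end{tabular}
\end{center}
In the last row we have also used the weights $a_1+b_2+c_2$ and $a_2+b_1+c_2$, which have sign $0$.

So $\psi(s)>0$ unless $s$ is central in all simple factors but at most one. In the last four rows the remaining factor is $SL_k$ with $k=2,4,3,3$. Under it, $E$ contains $6,10,6,5$ copies of the standard module or its dual, which is more than $2(k-1)$ copies. By the triangle inequality, each copy contributes at least $\|s\|_\fl/(2k-2)$ to $\|s\|_E$. Since $\|s\|_E>0$ for $s\ne0$, we get $\psi(s)>0$ in all cases.
\end{proof}

\begin{lemma}\label{l:E6a3}
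For $E_6(a_3)$ in type $E_6$, write a point of $E$ as $(T,v_1,v_2)$ with $T\in\C^2\otimes\C^2\otimes\C^2$ and $v_i\in\C^2$. Let $f_0$ be the hyperdeterminant of $T$, and let $f_i$, for $i=1,2$, be the determinant of the contraction of $T$ with $v_i$ in the $i$-th slot. If $\gamma_1,\gamma_2>0$ and $\gamma_1+\gamma_2=1$, then $|f_0|^{-1}|f_1|^{-2\gamma_1}|f_2|^{-2\gamma_2}$ is locally integrable.
\end{lemma}

\begin{proof}
Write the eigenvalues of $s$ on $E$ as $t\pm a\pm b\pm c$, $u_1\pm a$ and $u_2\pm b$, with $a,b,c\ge0$. Then $\chi_0(s)=4t$ and $\chi_i(s)=2t+2u_i$. By Lemma \ref{l:slice}(b), it suffices to show that for $s\ne0$,
\[
\sum(t\pm a\pm b\pm c)^++\sum(u_1\pm a)^++\sum(u_2\pm b)^+-2(a+b+c)>4t+2\gamma_1u_1+2\gamma_2u_2.
\]
The four terms of the first sum with at least two plus signs contribute at least $4t+2(a+b+c)$. Also $y^+\ge\gamma_iy$, with equality only for $y=0$. This proves the inequality unless $u_1=u_2=a=b=0$. In that case the left side is $4t+4\max(|t|,c)-2c$, which exceeds $4t$.
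\end{proof}

\begin{lemma}\label{l:E7}
For each of the twelve listed orbits in type $E_7$, we have $\lct(\delta)>\frac12$.
\end{lemma}

\begin{proof}
The orbits $E_7(a_5)$ and $E_7(a_4)$ were treated in Lemma \ref{l:five}.

For $E_7(a_3)$, $E_7(a_2)$, $E_7(a_1)$ and $E_7$, we have $E=\C\oplus E'$ and $\delta=y\delta'$, where $y$ is the coordinate on $\C$. Here $E'$ is the space for $E_6(a_3)$ in the first case, and for the partitions $(7,5)$, $(9,3)$, $(11,1)$ in $\mathfrak{so}_{12}$ in the others. Apply Lemma \ref{l:E6a3} with $\gamma_i=\frac12$, and Lemma \ref{l:symmetric}.

For $(3A_1)''$, $A_2+3A_1$ and $A_3+A_2+A_1$, the module $E$ is irreducible. It is $\C^{27}$, $\bigwedge^3\C^7$ and $\bigwedge^2\C^5\otimes\C^3$, respectively. In each case the largest root of the $b$-function of $\delta$ is $-1$ \cite{Kim}, so $\lct(\delta)=1$.

For $A_5''$, we have $E=\C^8\oplus\C^8\oplus\C$. Here $\delta$ is a product of two nondegenerate quadrics and a linear form, in separate variables, so $\lct(\delta)=1$.

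For $(A_3+A_1)''$, a point of $E$ consists of a half-spinor $u$ and a vector $v$ for $\operatorname{Spin}_{10}$. The invariants are $(v,v)$ and $(v,u\cdot u)$, where the dot is the vector-valued pairing of spinors. Choose weight vectors $u_1,u_2$ with $n=u_1\cdot u_2\ne0$; note that $u_i\cdot u_i=0$. Let $v_1$ be the weight vector dual to $n$, and let $v_2,v_3$ be another dual pair of weight vectors. For $u=x_1u_1+x_2u_2$ and $v=\sum y_iv_i$, the product of the invariants is a nonzero multiple of $x_1x_2y_1y_2y_3$. So $\lct(\delta)=1$.

For $D_5(a_1)+A_1$, a point of $E$ consists of $v\in\C^4$ and $\omega_1,\omega_2,\omega_3\in\bigwedge^2\C^4$. One invariant is $\det(\omega_i\wedge\omega_j)$. The wedge product of the three elements $v\wedge\omega_i\in\bigwedge^3\C^4\cong\C^{4*}$ is a multiple of $v$, and the multiplier is a second invariant. Restrict to
\[
\omega_1=a_1e_{12}+b_1e_{34},\qquad\omega_2=a_2e_{13}+b_2e_{42},\qquad\omega_3=a_3e_{14}+b_3e_{23}.
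\]
Up to a scalar, the product of the invariants becomes
\[
a_1a_2a_3b_1b_2b_3\,\bigl(b_1b_2b_3v_1^2+b_1a_2a_3v_2^2+a_1b_2a_3v_3^2+a_1a_2b_3v_4^2\bigr).
\]
Each monomial contains a variable that occurs in no other, so this polynomial is nondegenerate for its Newton polyhedron. Its multiplier ideals with exponent less than $1$ are therefore those of its term ideal \cite[\S9.3.C]{Laz}. The average of the four exponent vectors has all coordinates at most $\frac32$, so the threshold is at least $\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rat}]
By Lemma \ref{l:reduce}, Proposition \ref{p:springer} and Corollary \ref{c:classical}, only the three sign characters and the sixteen listed orbits remain. Characters of order at most $2$ have $\gamma_i\le\frac12$. So Lemmas \ref{l:L2}, \ref{l:five} and \ref{l:E7} settle the sign characters and all the orbits in type $E_7$ except $E_7(a_5)$.

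For $E_7(a_5)$, a point of $\C^2\otimes\C^3\otimes\C^3$ is a pencil of $3\times3$ matrices. Its determinant is a binary cubic, and the action on the three roots gives a surjection $A=S_3\times\Z_2\to S_3$. The discriminant hypersurface is irreducible, since this irreducible prehomogeneous module has only one irreducible relative invariant. It contains diagonal pencils with exactly two distinct roots. So at a general point of each component of $D$, the cubic has a simple root, which is fixed by the local monodromy. All ramification indices $m_i$ of $\wt E\to E$ are therefore at most $2$. By Lemma \ref{l:five}, the pair $(E,\sum(1-\frac1{m_i})\operatorname{div}f_i)$ is klt. Hence $\wt E$ is klt and has rational singularities \cite[Proposition 5.20, Theorem 5.22]{KM}.

In type $E_6$ we apply Lemma \ref{l:L2} to each character. For $2A_2$ and the principal orbit, $\delta$ is a product of nondegenerate quadrics or of coordinates, in separate variables, so $\lct(\delta)=1$.

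For $E_6(a_3)$, the characters $\chi_0,\chi_1,\chi_2$ are, up to a common sign,
\[
2\varpi_4-2\varpi_1-2\varpi_6,\qquad2\varpi_1-\varpi_6,\qquad2\varpi_6-\varpi_1 ,
\]
where the $\varpi_i$ are the fundamental weights. So $\gamma_0\in\{0,\frac12\}$, and $(\gamma_1,\gamma_2)$ is $(0,0)$, $(\frac13,\frac23)$ or $(\frac23,\frac13)$. Lemma \ref{l:E6a3} gives the integrability.

For $E_6(a_1)$, a point of $E$ consists of scalars $y_1,y_6$ and vectors $v_2,v_3,v_5\in\C^2$. The invariants are $y_1$, $y_6$ and the three determinants $[v_i,v_j]$. Up to a common sign, their characters are $\alpha_1$, $\alpha_6$ and $\alpha_i+\alpha_4+\alpha_j$. In any weight of $E_6$ the coefficients of $\alpha_2$ and $\alpha_4$ are integers, so $[v_3,v_5]$ has exponent $\gamma=0$. The product of the other four invariants becomes a squarefree monomial when $v_3$ and $v_5$ are restricted to different coordinate axes. So it has threshold $1$.
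\end{proof}

\section{The graded $G$-module structure of $R(\mcM)$}\label{s:Gmod}

We return to arbitrary $G$ and $e$. By Theorem \ref{t:rat}, $R(\wt E)$ is Cohen--Macaulay, hence a free graded $R(E)$-module. For irreducible $\pi$, let $V_\pi$ be the fiber of $N_\pi$ at $0\in E$. Since $L$ is reductive,
\begin{equation}\label{e:free}
N_\pi\cong R(E)\otimes V_\pi
\end{equation}
equivariantly. Taking fibers at $e$ shows that $V_\pi$ is a lift of $\pi$, which we call the \emph{canonical lift}. It is irreducible, and we write $\lambda_\pi$ for its highest weight. If $\pi$ is a character, then $\lambda_\pi=-\sum\gamma_i\chi_i$ as in Lemma \ref{l:char}.

Let $P$ act on $\wt E$ and on $E=\fn/\fg_{\ge3}$ through $L$, and put
\[
\wt\fn=\wt E\times_E\fn,\qquad\wt\mcM=G\times^P\wt\fn .
\]

\begin{theorem}\label{t:main}
The variety $\wt\mcM$ has rational singularities, and it is proper and birational over $\mcM$. For every irreducible representation $\pi$ of $A$ and every $d$,
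\[
R^d(\mcM)_\pi\cong H^0\bigl(G/P,\,R^{d+\lambda_\pi(h)/2}(\fn)\otimes V_\pi\bigr),
\]
and $H^i(G/P,R(\fn)\otimes V_\pi)=0$ for $i>0$.
\end{theorem}

\begin{proof}
Given Theorem \ref{t:rat}, we can argue as in \cite[Theorem 5.4]{GLS}. Locally over $G/P$, the variety $\wt\mcM$ is the product of $\wt E$ with a smooth variety, so it is irreducible and has rational singularities. Let $\wt e\in L/L^e_0$ be the base point. The stabilizer of $[1,(\wt e,e)]$ is $L^e_0U\cap P^e=G^e_0$, so $\wt\co$ is an open orbit in $\wt\mcM$. The Stein factorization of the proper map $\wt\mcM\to\overline\co$ is therefore a proper birational $G\times A$-map $\wt\mcM\to\mcM$.

Both varieties have rational singularities, and $\mcM$ is affine. Hence $H^i(G/P,R(\wt\fn))$ is $R(\mcM)$ for $i=0$ and is zero for $i>0$. Tensor with $\pi$ and take $A$-invariants. By \eqref{e:free}, $(R(\wt\fn)\otimes\pi)^A\cong R(\fn)\otimes V_\pi$ as $P$-modules. This gives the vanishing and the ungraded isomorphism.

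The isomorphism takes a section $\sigma:G\to R^k(\fn)\otimes V_\pi$ to the function $\phi(g)=\sigma(g)(e)$. Equivariance gives
\begin{equation}\label{e:degree}
\phi(g\,h(t))=h(t)^{-1}\bigl(\sigma(g)(t^2e)\bigr)=t^{2k-\lambda_\pi(h)}\phi(g),
\end{equation}
so $\phi$ has degree $k-\lambda_\pi(h)/2$.
\end{proof}

Let $\wp_q(\nu)=\sum_kq^k\dim R^k(\fn)_\nu$ be the $q$-partition function for the weights of $\fn^*$.

\begin{corollary}\label{c:mult}
Equation \eqref{e:main2} holds. The graded multiplicity in $R(\mcM)_\pi$ of the irreducible $G$-module of highest weight $\mu$ is
\[
q^{-\lambda_\pi(h)/2}\sum_{w}(-1)^{\ell(w)}\,\wp_q\bigl(w(\mu+\rho)-\rho-\lambda_\pi\bigr),
\]
where $w$ runs over the Weyl group of $G$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, $R(\mcM)_\pi$ is the Euler characteristic of $R(\fn)\otimes\C_{\lambda_\pi}$ on $G/B$. Bott's theorem gives the multiplicities. For any parabolic $Q=MU_Q$ and any $M$-module $V$, we have \cite[Lemma 2.1]{McG}
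\begin{equation}\label{e:euler}
\sum_i(-1)^iH^i(G/Q,R(\fu_Q)\otimes V)=\Ind_M^G(V).
\end{equation}
Applying this to the Koszul resolution of $R(\fn)$ by the $P$-modules $R(\fu)\otimes\bigwedge^i(\fu/\fn)^*$ gives \eqref{e:main2}.
\end{proof}

\begin{remark}
It is asked in \cite[Remark 2.3]{GLS} whether the analogous space has rational singularities for a crepant resolution of any conical symplectic singularity. Known results show that it need not. For the Hilbert--Chow resolution of $\C^{2n}/S_n$, this space is the isospectral Hilbert scheme. It is normal and Gorenstein \cite{Hai}, but not log canonical for $n\ge9$ \cite{Sca}, so its singularities are not rational.
\end{remark}

\section{Lifting and minimality}\label{s:lifting}

Let $Q=MU_Q$ be any parabolic subgroup of $G$, and suppose that $Qe$ is dense in $\fu_Q$. Then $G^e_0\subset Q^e$, and we put $A_Q=Q^e/G^e_0$. Fix an irreducible representation $\pi$ of $A_Q$, and put $\Gamma_\pi=\Ind_{Q^e}^G(\pi)$. This is a direct summand of $R(\mcM)$, so it is a Cohen--Macaulay $R(\fg)$-module with support $\overline\co$. A \emph{lift of $\pi$ to $Q$} is an $M$-module $V$ on which $Q^e$ acts by $\pi$.

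Let $Y=G\times^Q\fu_Q=T^*(G/Q)$, and let $p:Y\to\fg$ be the moment map, so that $p^{-1}(\co)=G/Q^e$. A lift $V$ defines a bundle $\mathcal V$ on $Y$, with $H^i(Y,\mathcal V)=H^i(G/Q,R(\fu_Q)\otimes V)$. Restriction embeds $H^0(Y,\mathcal V)$ in $\Gamma_\pi$. Put
\[
C^0=\Gamma_\pi/H^0(Y,\mathcal V),\qquad C^i=H^i(Y,\mathcal V)\quad(i>0).
\]
We call $V$ \emph{exact} if all $C^i$ vanish.

The $C^i$ are finitely generated equivariant $R(\fg)$-modules supported on the boundary of $\co$. We measure codimension in $\overline\co$, where all orbits have even codimension. The map $p$ is semismall \cite{BoM}: over an orbit of codimension $2m$, its fibers have dimension at most $m$. So $C^i$ is supported in codimension at least $2i$.

\begin{lemma}\label{l:codim2}
If $C^0$ and $C^1$ are supported in codimension greater than $2$, then $V$ is exact.
\end{lemma}

\begin{proof}
Suppose not. Let $x$ be the generic point of a component of the support of $\bigoplus C^i$. It has codimension $2m$ with $m\ge2$. Localize at $x$, and let $K=(Rp_*\mathcal V)_x$.

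By semismallness, $H^i(K)=0$ for $i>m$, and the same holds with $\mathcal V^*$ in place of $\mathcal V$. Since $\omega_Y$ is trivial, the local cohomology $H^i_x(K)$ is Matlis dual to $H^{2m-i}(Y,\mathcal V^*)_x$. So it vanishes for $i<m$. On the punctured spectrum $X'$, the complex $K$ agrees with $\Gamma_\pi$, which has depth $2m$ at $x$. Thus $H^0(X',K)=(\Gamma_\pi)_x$, and $H^i(X',K)=0$ for $0<i<2m-1$. The exact sequence
\[
H^i_x(K)\to H^i(K)\to H^i(X',K)\to H^{i+1}_x(K)
\]
now shows that $C^i_x=0$ for all $i<m$. Only $C^m_x$ can be nonzero.

To treat it we deform $Y$. Choose $z\in\operatorname{Lie}M$ with centralizer $M$, and let $\mathcal Y=G\times^Q(\C z+\fu_Q)$. This is proper over $\fg$, and $V$ defines a bundle on it. Let $t$ be the coefficient of $z$. The locus $t=0$ is $Y$, and its complement $G/M\times\C^*$ is affine. So for $i>0$, $t$ is nilpotent on $\mathcal H^i=H^i(\mathcal Y,\mathcal V)_x$. Consider the exact sequence
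\[
C^{m-1}_x\to\mathcal H^m\xrightarrow{\,t\,}\mathcal H^m\to C^m_x\to\mathcal H^{m+1}\xrightarrow{\,t\,}\mathcal H^{m+1}\to C^{m+1}_x .
\]
The outer terms vanish, so the nilpotent operator $t$ is injective on $\mathcal H^m$ and surjective on $\mathcal H^{m+1}$. Both modules are therefore zero, and so is $C^m_x$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:exists}
Every character $\pi$ of $A_Q$ has an exact lift to $Q$.
\end{proposition}

\begin{proof}
Let $\wt Y$ be the normalization of $Y$ in the function field of $\wt\co$. The sheaf $(\co_{\wt Y}\otimes\pi)^{A_Q}$ on $Y$ is $G$-equivariant and reflexive of rank one. Its restriction to $\fu_Q$ has a $Q$-semi-invariant generator, as in Lemma \ref{l:char}. So it is the bundle $\mathcal V$ of a lift $V$. Since $R(\wt Y)=R(\mcM)$, we have $C^0=0$.

Take a Slodowy slice at an orbit of codimension $2$. Its preimage in $Y$ is a smooth surface. Since $R^1p_*\co_Y=0$ by Grauert--Riemenschneider vanishing, this surface is a resolution of rational surface singularities, so its exceptional curve has normal crossings. The cover $\wt Y$ is unramified away from this curve. By Abhyankar's lemma, $\wt Y$ has quotient singularities over all orbits of codimension at most $2$. As $\mcM$ has rational singularities, the higher direct images of $\co_{\wt Y}$ on $\mcM$ vanish there. Lemma \ref{l:codim2} now applies.
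\end{proof}

To detect the codimension $2$ part of the $C^i$, we count $G$-types. Fix an invariant form on $\fg$ that is positive definite on cocharacters, and let $\Delta$ be the Casimir operator of $G$. For a $G$-module $N$ with finite multiplicities, put $\Theta_N(\tau)=\tr(e^{-\tau\Delta}|N)$. For an irreducible $M$-module $V$ of highest weight $\lambda$, put $\cas(V)=(\lambda,\lambda+2\rho_M)$. Part (a) below is the commutative form of a growth estimate of Vogan \cite{Vog}.

\begin{lemma}\label{l:heat}
The following hold as $\tau\to0^+$.

\textup{(a)} Let $N\ne0$ be a finitely generated equivariant $R(\fg)$-module whose support is nilpotent and has dimension $k$. Then $\tau^{k/2}\Theta_N(\tau)$ lies between two positive constants.

\textup{(b)} Let $n=\dim G/Q$. There are constants $a_0>0$ and $a_1$ such that for each irreducible $M$-module $V$,
\[
\Theta_{\Ind_M^G(V)}(\tau)=(\dim V)\,\tau^{-n}\bigl(a_0+(a_1-a_0\cas(V))\tau+O(\tau^2)\bigr).
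\]
\end{lemma}

\begin{proof}
(a) After filtering $N$, we may assume that it is a quotient of $R(\mathcal N)\otimes N'$, where $\mathcal N$ is the nilpotent cone and $N'$ is a finite-dimensional $G$-module. Let $N_j$ be the image of the part of degree at most $j$. Then $\dim N_j$ has order $j^k$, and the highest weights in $N_j$ have length $O(j)$. Conversely, the $G$-type $\mu$ occurs in $R(\mathcal N)$ only in degrees bounded by the height of $\mu$ \cite{Kos}. So for some constant $c$, all $G$-types of length at most $j$ lie in $N_{cj}$. The number of eigenvalues of $\Delta$ on $N$ below $j^2$, counted with multiplicity, thus has order $j^k$. Partial summation gives the claim.

(b) Let $G_c\supset M_c$ be compact forms. The module $\Ind_M^G(V)$ consists of the $G_c$-finite sections of a homogeneous bundle on $G_c/M_c$, a manifold of real dimension $2n$. On these sections $\Delta=\nabla^*\nabla+\cas(V)$, where $\nabla$ is the canonical connection \cite[\S5.1]{BGV}. For any unitary connection on a bundle of rank $\dim V$, the heat trace of $\nabla^*\nabla$ is
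\[
(\dim V)(4\pi\tau)^{-n}\Bigl(\operatorname{vol}+\frac\tau6\int\operatorname{scal}+O(\tau^2)\Bigr)
\]
by \cite[\S4.1]{Gil}. Multiply by $e^{-\tau\cas(V)}$.
\end{proof}

\begin{proposition}\label{p:casimir}
Suppose $\pi$ has an exact lift $V_0$ to $Q$. Then every lift $V$ satisfies $\cas(V)\ge\cas(V_0)$, with equality if and only if $V$ is exact.
\end{proposition}

\begin{proof}
Let the $C^i$ be the modules attached to $V$. By \eqref{e:euler},
\[
\Ind_M^G(V_0)-\Ind_M^G(V)=C^0+C^1-C^2+C^3-\cdots.
\]
The point is that $C^0$ and $C^1$ have the same sign. For $i\ge2$, the support of $C^i$ has dimension at most $2n-4$. So Lemma \ref{l:heat} gives
\[
\Theta_{C^0\oplus C^1}(\tau)=a_0(\dim\pi)\bigl(\cas(V)-\cas(V_0)\bigr)\tau^{1-n}+O(\tau^{2-n}).
\]
The left side is nonnegative, so $\cas(V)\ge\cas(V_0)$. By Lemma \ref{l:heat}(a), equality holds exactly when the support of $C^0\oplus C^1$ has dimension less than $2n-2$. By Lemma \ref{l:codim2}, this is equivalent to exactness.
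\end{proof}

Following \cite{Som}, call a lift \emph{minimal} if its extreme weights have minimal length among all lifts of $\pi$. For characters this is the same as minimizing $\cas$. The next lemma shows that the two conditions also agree for all lifts to the Jacobson--Morozov Levi subgroup $L$, for arbitrary $e$.

\begin{lemma}\label{l:norms}
Let $\pi$ be an irreducible representation of $A$. Then $(\lambda,2\rho_L)$ takes the same value on the highest weights $\lambda$ of all lifts of $\pi$ to $L$.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple and simply connected and that $\dim\pi>1$. The number $(\lambda,2\rho_L)$ depends only on the restriction of the lift $V$ to $[L,L]$, and it is unchanged by duality.

Suppose $G$ is exceptional. If $\dim\pi=2$, this restriction is the standard module of an $SL_2$ factor. Either $G$ is simply laced, or the orbit is $G_2(a_1)$ or $F_4(a_3)$ and the factor is unique. For $E_8(a_7)$, the irreducible modules of $SL_5\times SL_4$ of dimension $4$, $5$ or $6$ are determined up to duality by their dimension. The remaining case is $F_4(a_3)$ with $\dim\pi=3$ and $[L,L]=SL_2\times SL_3$. The two-dimensional representation of $A=S_4$ has a lift, so $A$ maps to $PGL_2$ through $S_3$. No twist of $S^2\C^2$ is then irreducible under $A$, and $V$ must restrict to $\C^3$ or its dual.

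If $G$ is classical, then $G=\operatorname{Spin}(W)$ and $\pi$ is genuine, of dimension $2^{\lfloor(m-1)/2\rfloor}$ with $m=\dim W_0$ \cite[\S14]{Lus}. Elements of $A$ are represented by elements acting by signs on the Jordan blocks. These lie in $H'\cdot\operatorname{Spin}(W_0)$, where $H'$ is the preimage in $G$ of the diagonal torus of $\prod_{j>0}GL(W_j)$. So $V$ is irreducible under this group, and its central subgroup $H'$ acts by scalars. Hence each $SL(W_j)$, $j>0$, acts trivially. Thus $V$ is a genuine irreducible $\operatorname{Spin}(W_0)$-module of dimension $\dim\pi$. Every such module is a spin or half-spin module, since it contains the weights of one.
\end{proof}

\section{The two conjectures}\label{s:conj}

\begin{theorem}\label{t:parabolic}
Let $Q=MU_Q$ be any parabolic subgroup of $G$, with Richardson element $e$. Let $\lambda$ be a character of $M$ lifting a character $\pi$ of $A_Q$. Then $\lambda$ is minimal if and only if
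\[
H^0(G/Q,R(\fu_Q)\otimes\C_\lambda)=\Ind_{Q^e}^G(\pi)\quad\text{and}\quad H^i(G/Q,R(\fu_Q)\otimes\C_\lambda)=0\ \text{ for }i>0.
\]
In that case $\Ind_{Q^e}^G(\pi)\cong\Ind_M^G(\lambda)$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{p:exists} and \ref{p:casimir} with \eqref{e:euler}.
\end{proof}

For $G=SL_n$, Conjecture 8.1 of \cite{GLS} predicts this vanishing for every Richardson parabolic and every equally distributed weight. By \cite[Propositions 6.5 and 6.10]{GLS}, these weights are the minimal lifts. So Theorem \ref{t:parabolic} proves that conjecture.

We turn to \cite[Conjecture 4.2]{Som}. In our normalization (compare \cite[\S8]{GLS}), it asserts that a minimal lift $V$ of $\pi$ to $L$, with highest weight $\lambda$, satisfies
\begin{equation}\label{e:sommers}
R^d(\mcM)_\pi\cong H^0\bigl(G/P,R^{d+\lambda(h)/2}(\fn)\otimes V\bigr),\qquad H^i(G/P,R(\fn)\otimes V)=0
\end{equation}
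for all $d$ and all $i>0$.

\begin{theorem}\label{t:sommers}
Let $\pi$ be an irreducible representation of $A$.

\textup{(a)} If $e$ is even, a lift of $\pi$ satisfies \eqref{e:sommers} if and only if it is minimal.

\textup{(b)} For every $e$, the canonical lift $V_\pi$ is minimal and satisfies \eqref{e:sommers}.
\end{theorem}

\begin{proof}
(a) Here $\fn=\fu$ and $A_P=A$. The computation \eqref{e:degree} is valid for any lift, and the graded pieces are finite-dimensional. So \eqref{e:sommers} is equivalent to exactness. The lift $V_\pi$ is exact by Theorem \ref{t:main}. Now apply Proposition \ref{p:casimir} and Lemma \ref{l:norms}.

(b) Only minimality remains to be shown. The set of lifts and the lift $V_\pi$ depend only on $L$, $E$ and $e$. They are therefore the same for $G$ and for the group $G_{\rm ev}$ of Lemma \ref{l:reduce}, which we equip with the restricted form. Since $e$ is even for $G_{\rm ev}$, Theorem \ref{t:main} and part (a) for that group show that $V_\pi$ is minimal.
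\end{proof}

The evenness assumption in (a) cannot be dropped.

\begin{proposition}\label{p:counter}
Let $G=SL_{15}$ and let $e$ have Jordan type $(12,3)$. There is a minimal lift for which the isomorphism in \eqref{e:sommers} fails.
\end{proposition}

\begin{proof}
Index a Jordan basis by the eigenvalues of $h$, so that the blocks are $w_{11},w_9,\dots,w_{-11}$ and $w_2,w_0,w_{-2}$. The eigenvalues are distinct, so $P=B$. The group $L^e$ consists of the elements acting on the two blocks by scalars $a,b$ with $a^{12}b^3=1$, and $L^e_0$ is given by $a^4b=1$. Let
\[
v=w_{11}\wedge w_9\wedge w_7\wedge w_5\wedge w_2,
\]
and let $-\lambda$ be its weight. Then $L^e$ acts on $v$ by $a^4b$, so $\C_\lambda$ lifts a character $\pi$ of $A=\Z_3$. This lift is minimal, because $\lambda$ is minuscule and all lifts of $\pi$ have the same central character.

The five vectors span $\operatorname{im}(e^8)+\ker(e)$, so the line $\C v$ is $G^e$-stable. The functions $g\mapsto\langle\xi,gv\rangle$, for $\xi\in(\bigwedge^5\C^{15})^*$, therefore lie in $R(\mcM)_\pi$. They have degree $-\lambda(h)/2=17$, so $R^{17}(\mcM)_\pi\ne0$. For $d=17$, the right side of the isomorphism in \eqref{e:sommers} is $H^0(G/B,\C_\lambda)$. This is zero, since $\lambda$ is not dominant: the wedge product contains $w_2$ but not $w_3$.
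\end{proof}

\begin{remark}
In this example, $-\lambda_\pi$ is the weight of $w_{11}\wedge w_5\wedge w_{-1}\wedge w_{-7}\wedge w_2$, by Lemma \ref{l:char}. We have not determined whether the vanishing in \eqref{e:sommers}, taken by itself, holds for every minimal lift when $e$ is not even.
\end{remark}

\end{document}
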